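\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{natbib}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
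\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\st}{\xrightarrow{\ \mathscr{L}\text{-st}\ }}
\allowdisplaybreaks

\title{On the Central Limit Theorem for the L\'evy Kernel Estimator:\\ a Short Proof by Regeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Ueltzh\"ofer (2013) showed that the L\'evy kernel of a recurrent Markovian It\^o semi-martingale has a consistent and asymptotically mixed normal estimator based on high-frequency data. We give a short, self-contained proof of both statements. The jumps of the process make the observed Markov chain regenerate at a rate per unit time which does not depend on the sampling step. The estimator is then essentially a ratio of sums over independent cycles, and one Fourier--Laplace computation identifies its limit. The proof needs no continuous-time estimator, no Riemann sum approximation and no martingale limit theorem. Several of the original conditions on the sampling step turn out to be unnecessary.
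\end{abstract}

{\small\noindent
\emph{AMS Subject Classification 2020}: Primary 62M05; secondary 62G07, 60F05, 60J25\\
\emph{Keywords}: L\'evy kernel, null recurrence, regeneration, Darling--Kac condition, density estimation, central limit theorem}

\section{Introduction}

The jumps of a L\'evy process are governed by a single measure. For a Markov process this measure depends on the current state, and the statistician learns about it only while the path is near that state. If the process is null recurrent, the amount of information collected in this way remains random even in the limit.

Let $X$ be a Harris recurrent Markov process and an It\^o semi-martingale, and let $f(x,y)$ be the intensity of its jumps of size $y$ from the state $x$. The data are $X_0,X_\Delta,\dotsc,X_{n\Delta}$, where $\Delta\to0$ and $n\Delta\to\infty$. \citet{U} introduced an estimator of Nadaraya--Watson type for $f$. His main results are its consistency (Theorem~2.9 there) and, under the condition of \citet{DK}, a stable central limit theorem with a mixed normal limit (Theorem~2.10 there).

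The original proof first treats continuous observation. This involves a path-valued auxiliary chain, an ergodic theorem for triangular arrays, perturbed resolvents, the limit theorem of \citet{Touati} and a separate argument for the independence of noise and information. The result is then transferred to discrete observations by estimates for Riemann sums, small-time estimates and a second martingale limit theorem.

We prove both theorems by working with the observed chain from the start. There are three steps.
\begin{enumerate}
\item One test function and Gronwall's inequality show that the law of an increment, divided by $\Delta$, is close to the L\'evy kernel away from the origin.
\item Since the jumps have a density, the observed chain regenerates with probability $q\Delta$ at each visit to a fixed ball. If its starting time is averaged over one sampling interval, the discounted number of regenerations is the continuous-time resolvent, up to a factor which tends to one. So the Darling--Kac condition gives the Laplace transform of the cycle length, with no discretisation error to estimate.
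\item A cycle rarely contains two increments which matter for the estimator. A first-moment bound for such pairs gives the Gaussian limit, its independence of the cycle lengths, and the negligibility of the last cycle.
\end{enumerate}
Apart from basic stochastic calculus and weak convergence, we quote only Skorokhod's theorem on random walks and the H\'ajek--R\'enyi inequality. Both are stated where they are used.

The method has a long history. Splitting is due to \citet{Nummelin} and \citet{AN}; we use the retrospective form of \citet{MTY}. \citet{KT} applied it to kernel estimators for a fixed null recurrent chain, which is the closest precedent for our use of cycles. \citet{LL} developed a continuous-time version for kernel estimation. The route from independent cycles to a Brownian motion with an independent Mittag-Leffler clock is presented in \citet{HL}. Regeneration at jumps is used, for instance, by \citet{Loe}, and \citet{U} also obtains his petite sets from the jumps. Our first step starts from Dynkin's formula, as his does, but replaces an iteration over nested balls by a single differential inequality. The related expansions of \citet{FL} and \citet{Mies} require smooth coefficients, which we do not have. Our contribution is to split the observed chain uniformly in $\Delta$, and to see that this removes most of the original argument.

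Section~\ref{s:results} contains the assumptions, the estimator and the results. They are proved in Section~\ref{s:proofs}. Appendix~\ref{s:app} shows why one smoothness assumption has to be read locally uniformly.

\section{Estimation of the L\'evy kernel from high-frequency observations}\label{s:results}

\subsection{Preliminaries and assumptions}

Let $X$ be a c\`adl\`ag strong Markov process on $(\Omega,\sF,(\sF_t),(\p^x))$ with transition kernels $P_t$. Its state space $E$ is $\R^d$ or a Borel subset of it; in the latter case we estimate at interior points. Under each $\p^x$, let $X$ be a semi-martingale with characteristics
\[
b(X_t)\,\dd t,\qquad c(X_t)\,\dd t,\qquad \dd t\,F(X_t,\dd y)
\]
for the truncation $y\one_{\{|y|\le1\}}$. We put $\p^\pi=\int\pi(\dd x)\p^x$ and $Fg(x)=\int F(x,\dd y)g(y)$, and write $B_r(x)$ for an open ball. A function is in $\cC^\alpha_{\rm loc}$ if it has continuous derivatives up to order $\lfloor\alpha\rfloor$, those of top order being locally H\"older with exponent $\alpha-\lfloor\alpha\rfloor$. The five assumptions below are numbered as in \citet{U}.

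\begin{Assumption}\label{a:growth}
There are a constant $C$ and a L\'evy measure $\bar F$ such that
\[
|b(x)|\le C(1+|x|),\qquad |c(x)|\le C(1+|x|^2),\qquad F(x,\cdot)\le(1+|x|)\bar F .
\]
The measure $\bar F$ has a density $\bar f$ which is continuous off the origin, and $\sup_{|w|>1}|w|\bar f(w)<\infty$. We fix $\beta\in[0,2]$ with $\int(|w|^\beta\wedge1)\bar F(\dd w)<\infty$.
\end{Assumption}

\begin{Assumption}\label{a:harris}
There is a $\sigma$-finite invariant measure $\mu$ such that $\int_0^\infty\one_A(X_s)\dd s=\infty$ holds $\p^x$-almost surely for all $x$, whenever $\mu(A)>0$.
\end{Assumption}

\begin{Assumption}\label{a:cont}
We have $F(x,\dd y)=f(x,y)\dd y$ with $f$ continuous on $E\times(\R^d\setminus\{0\})$, and $\mu$ has a continuous density $\mu'$.
\end{Assumption}

\begin{Assumption}\label{a:DK}
There is a function $v$, regularly varying at infinity with index $\delta\in(0,1]$, such that for every $\mu$-integrable $g$ and $\mu$-almost every $x$,
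\[
\frac1{v(1/\lambda)}\int_0^\infty\e^{-\lambda t}P_tg(x)\,\dd t\to\mu(g)\qquad\text{as }\lambda\downarrow0 .
\]
\end{Assumption}

\begin{Assumption}\label{a:smooth}
The function $f$ is twice continuously differentiable. For some $\alpha_1,\alpha_2\ge2$, we have $\mu'\in\cC^{\lceil\alpha_1\rceil-1}$, $f(\cdot,y)\in\cC^{\alpha_1}_{\rm loc}$ for each $y\neq0$, and $f(x,\cdot)\in\cC^{\alpha_2}_{\rm loc}$ locally uniformly in $x$.
\end{Assumption}

\begin{Remark}
``Locally uniformly'' means that the $y$-derivatives up to order $\lfloor\alpha_2\rfloor$ are jointly continuous and that the H\"older constants are locally bounded. This is automatic for $\alpha_2=2$. It is not spelt out in \citet{U}, but the Taylor expansion there relies on it. We use it only for the bias in Theorem~\ref{t:CLT}(ii), and that statement is false without it (Appendix~\ref{s:app}).
\end{Remark}

\subsection{The estimator}

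Let $g_1,g_2\in\cC^2$ vanish outside the unit ball, integrate to one and satisfy
\begin{equation}\label{e:order}
\kappa_m(g_i):=\int z^mg_i(z)\,\dd z=0\qquad\text{for all multi-indices with }0<|m|<\alpha_i .
\end{equation}
For bandwidths $\eta=(\eta_1,\eta_2)$ put $g_i^{\eta,x}(z)=\eta_i^{-d}g_i((z-x)/\eta_i)$. We abbreviate $Y_k=X_{k\Delta}$. The step $\Delta$ and the bandwidths depend on $n$; all limits are taken as $n\to\infty$, with $\Delta\to0$ and $n\Delta\to\infty$.

\begin{Definition}
The estimator and its centring are
\[
\hat f_n(x,y)=\frac{\sum_{k=1}^ng_1^{\eta,x}(Y_{k-1})\,g_2^{\eta,y}(Y_k-Y_{k-1})}{\Delta\sum_{k=1}^ng_1^{\eta,x}(Y_{k-1})},
\qquad
f_n(x,y)=\frac{\mu(g_1^{\eta,x}Fg_2^{\eta,y})}{\mu(g_1^{\eta,x})},
\]
where $\hat f_n(x,y)=0$ if its denominator is not positive.
\end{Definition}

\subsection{Consistency and central limit theorem}

Under Assumption~\ref{a:DK}, $v$ is the function given there. Otherwise $v$ is any \emph{deterministic equivalent} of $X$. This means that $H_t/v(t)$ and $v(t)/H_t$ are tight as $t\to\infty$, under every $\p^\pi$ and for every non-decreasing additive functional $H$ with $0<\E^\mu H_1<\infty$; see \citet{LL} for existence. We put
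\[
v_n=v(n\Delta),\qquad N_n=v_n\eta_1^d\eta_2^d,\qquad\omega_n=\Delta\,\eta_2^{-(2\vee(\beta+d))},
\]
and consider the following conditions, where $0\le\zeta_1,\zeta_2<\infty$:
\begin{gather}
\eta_1\to0,\qquad\eta_2\to0,\qquad N_n\to\infty,\qquad\omega_n\to0;\label{c:1}\\
N_n\omega_n^2\to0;\label{c:2}\\
N_n\eta_1^{2\alpha_1}\to\zeta_1^2,\qquad N_n\eta_2^{2\alpha_2}\to\zeta_2^2.\label{c:3}
\end{gather}
We fix an initial law $\pi$ and finitely many distinct points $(x_i,y_i)_{i\in I}$ with $y_i\ne0$, $\mu'(x_i)>0$ and $F(x_i,\R^d)>0$.

\begin{Theorem}\label{t:LLN}
Under Assumptions~\ref{a:growth}--\ref{a:cont} and \eqref{c:1}, $\hat f_n(x_i,y_i)\to f(x_i,y_i)$ in $\p^\pi$-probability for each $i\in I$.
\end{Theorem}

Let $K$ be the subordinator with $\E\e^{-\lambda K_u}=\e^{-u\lambda^\delta}$, so that $K_u=u$ if $\delta=1$. Put $L_1=\inf\{u:K_u>1\}$, and let $(V_i)_{i\in I}$ be standard normal variables. We take $K$, the $V_i$ and $\sF$ to be independent. Stable convergence under $\p^\pi$ to a limit independent of $\sF$, written $\st$, is the same as convergence in law to that limit under $Z\cdot\p^\pi$ for every bounded probability density $Z$.

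\begin{Theorem}\label{t:CLT}
Suppose that Assumptions~\ref{a:growth}--\ref{a:smooth}, \eqref{c:1} and \eqref{c:2} hold. Put
\[
\sigma_i^2=\frac{f(x_i,y_i)}{\mu'(x_i)}\int g_1(z)^2\dd z\int g_2(w)^2\dd w .
\]
\begin{enumerate}
\item We have
\[
\Big(\sqrt{N_n}\,(\hat f_n-f_n)(x_i,y_i)\Big)_{i\in I}\st\Big(\frac{\sigma_iV_i}{\sqrt{L_1}}\Big)_{i\in I}.
\]
\item Suppose also that \eqref{c:3} holds, and that $\alpha_1,\alpha_2$ are integers or $\zeta_1=\zeta_2=0$. Then
\[
\Big(\sqrt{N_n}\,(\hat f_n-f)(x_i,y_i)\Big)_{i\in I}\st\Big(\gamma(x_i,y_i)+\frac{\sigma_iV_i}{\sqrt{L_1}}\Big)_{i\in I},
\]
where $\gamma=0$ if $\zeta_1=\zeta_2=0$, and otherwise
\[
\gamma(x,y)=\frac{\zeta_1}{\mu'(x)}\sum_{\substack{|m_1+m_2|=\alpha_1\\ m_2\ne0}}\frac{\kappa_{m_1+m_2}(g_1)}{m_1!\,m_2!}\,\partial^{m_1}\mu'(x)\,\partial_x^{m_2}f(x,y)
+\zeta_2\sum_{|m|=\alpha_2}\frac{\kappa_m(g_2)}{m!}\,\partial_y^mf(x,y).
\]
\end{enumerate}
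\end{Theorem}

\begin{Remark}
These statements contain Theorems~2.9 and~2.10 of \citet{U}. In his numbering, \eqref{c:1} is (2.7) together with the second half of (2.9a), \eqref{c:2} is (2.9c), and \eqref{c:3} is (2.8). We do not need the first half of (2.9a), condition (2.9b), the conditions $n\Delta^2\to0$ and $(n\Delta)^{1-\delta}\Delta\to0$, or H\"older continuity of $f$ for consistency. His continuous-time benchmark and his plug-in bias correction are separate results, which we do not treat.
\end{Remark}

\section{Proofs for the results of Section~\ref{s:results}}\label{s:proofs}

Sections~\ref{s:small}, \ref{s:regen} and~\ref{s:cycles} carry out the three steps of the introduction. Sections~\ref{s:LLN} and~\ref{s:CLT} apply them to the estimator. Assumptions~\ref{a:growth}--\ref{a:cont} are in force throughout. Constants $C$ may change from line to line, but do not depend on $n$, $\Delta$, $\eta$ or the starting point.

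\subsection{Small-time asymptotics}\label{s:small}

For $h\in\cC^2$ with compact support, put
\[
\cA h(u)=b(u)\cdot\nabla h(u)+\tfrac12\operatorname{tr}\big(c(u)\nabla^2h(u)\big)+\int F(u,\dd w)\big(h(u+w)-h(u)-w\cdot\nabla h(u)\one_{\{|w|\le1\}}\big).
\]
Suppose that $h$ vanishes outside $B_R(0)$. We have $\bar f(w)\le C_r/(1+|w|)$ for $|w|\ge r$, and $|u|\le R+|w|$ whenever $h(u+w)\neq0$. Hence
\begin{equation}\label{e:far}
\int_{|w|\ge r}F(u,\dd w)\,|h(u+w)|\le C_{r,R}\int|h(w)|\,\dd w\qquad\text{for all }u\in E.
\end{equation}
Using this for $|u|>R+1$ and the growth bounds for $|u|\le R+1$, we get $\|\cA h\|_\infty\le C_R\|h\|_{\cC^2}$. It\^o's formula therefore gives Dynkin's formula
\begin{equation}\label{e:dynkin}
\E^zh(X_T)=h(z)+\E^z\int_0^T\cA h(X_s)\,\dd s
\end{equation}
for bounded stopping times $T$. Take a bump $0\le h\le1$ with $h(z)=1$ which vanishes outside $B_r(z)$, and stop at the exit from this ball or at time $t$. This yields
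\begin{equation}\label{e:exit}
\p^z\big(X\text{ leaves }B_r(z)\text{ by time }t\big)\le C_{r,R}\,t\qquad\text{for }|z|\le R.
\end{equation}

\begin{Proposition}\label{p:small}
Let $x$ be an interior point of $E$, let $y\ne0$, and let $g\in\cC^2$ have compact support. For a scalar $\eta>0$ put $g^{\eta,y}=\eta^{-d}g((\cdot-y)/\eta)$ and $\omega=\Delta\eta^{-(2\vee(\beta+d))}$. There is $r>0$ such that
\[
\sup_{z\in B_r(x)}\big|\Delta^{-1}\E^zg^{\eta,y}(X_\Delta-z)-Fg^{\eta,y}(z)\big|\to0\qquad\text{as }\eta\to0,\ \omega\to0 .
\]
If $f\in\cC^2$, the supremum is $O(\omega)$.
\end{Proposition}

\begin{proof}
After rescaling, $g$ vanishes outside the unit ball. Choose $r\le1\wedge|y|/6$ with $B_{4r}(x)\subseteq E$, and a smooth $\chi$ with $\one_{B_r(0)}\le\chi\le\one_{B_{2r}(0)}$. Let $\eta\le r$, $\omega\le1$ and $z\in B_r(x)$. With $a=z+y$, put
\[
\phi(u)=g\Big(\frac{u-a}{\eta}\Big),\qquad\psi_0(u)=\Big(1+\frac{|u-a|^2}{\eta^2}\Big)^{-(d+2)/2},\qquad\psi(u)=\chi(u-a)\psi_0(u).
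\]
Then $\psi_0\le\psi+C\eta^{d+2}$. Each $h\in\{\phi,\psi\}$ vanishes outside $B_{2r}(a)$ and satisfies
\[
\int|h|\le C\eta^d,\qquad|\nabla^jh(u+w)|\le C\eta^{-j}\psi_0(u)\quad\text{for }|w|\le\eta,\ j=0,1,2 .
\]
If $|u-a|\ge3r$, then $|\cA h(u)|\le C\eta^d$ by \eqref{e:far}. If $|u-a|<3r$, we separate from $\cA h(u)$ the term $\int_{|w|>\eta}F(u,\dd w)h(u+w)$, which is bounded by $C\bar F(|w|>\eta)\le C\eta^{-\beta}$. What remains of the integrand is bounded by $C\eta^{-2}\psi_0(u)(|w|^2\wedge1)$; use Taylor's formula for $|w|\le\eta$ and the triangle inequality for $|w|>\eta$. The drift and diffusion terms are bounded by $C\eta^{-2}\psi_0(u)$. Since $B_{3r}(a)$ lies in the complement $O$ of $B_r(z)$, we have shown
\begin{equation}\label{e:barrier}
|\cA h|\le C\big(\eta^{-2}\psi+\eta^d+\eta^{-\beta}\one_O\big)\qquad\text{for }h\in\{\phi,\psi\}.
\end{equation}
By \eqref{e:exit}, $\eta^{-\beta}\p^z(X_s\in O)\le C\omega\eta^d$ for $s\le\Delta$.

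First take $h=\psi$. As $\psi(z)=0$, \eqref{e:dynkin} gives $\E^z\psi(X_t)\le C\eta^{-2}\int_0^t\E^z\psi(X_s)\dd s+C\Delta\eta^d$ for $t\le\Delta$. Since $\Delta\eta^{-2}\le1$, Gronwall's inequality shows that $\E^z\psi(X_t)\le C\Delta\eta^d$ for $t\le\Delta$.

Now take $h=\phi$, and put
\[
\Lambda(u)=\chi(u-z)\int f(u,a-u+\eta w)\,g(w)\,\dd w .
\]
This function is bounded, $\Lambda(z)=Fg^{\eta,y}(z)$, and $\cA\phi=\eta^d\Lambda$ on $B_r(z)$. On $O$ we use \eqref{e:barrier}, and obtain $|\cA\phi-\eta^d\Lambda|\le C(\eta^{-2}\psi+\eta^{-\beta}\one_O)$ everywhere. At $X_s$ with $s\le\Delta$, the right-hand side has expectation at most $C\omega\eta^d$. As $\phi(z)=0$, \eqref{e:dynkin} gives
\[
\Delta^{-1}\E^zg^{\eta,y}(X_\Delta-z)=\Delta^{-1}\int_0^\Delta\E^z\Lambda(X_s)\,\dd s+O(\omega).
\]
The functions $\Lambda$ involve $f$ only on the closure of $B_{3r}(x)\times B_{3r}(y)$, so they are equicontinuous. By \eqref{e:exit}, $\E^z\Lambda(X_s)-\Lambda(z)\to0$ uniformly in $z$ and $s\le\Delta$. If $f\in\cC^2$, they are bounded in $\cC^2$, and this difference is $O(\Delta)$ by \eqref{e:dynkin}.
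\end{proof}

\subsection{Regeneration of the observed chain}\label{s:regen}

For each $i$ choose $y_i'\notin\{0\}\cup\{y_j:j\in I\}$ with $f(x_i,y_i')>0$. This is possible because $F(x_i,\R^d)>0$. For small $r>0$, put
\[
U_i=B_r(x_i),\qquad U_i'=B_r(x_i+y_i'),\qquad U=\bigcup_{i\in I}U_i .
\]
We fix $r$ so small that $|y_i'|>3r$ and $|y_i'-y_j|>3r$ for all $i,j$, and that $f(u,a-u)\ge q_0>0$ for $u\in B_{2r}(x_i)$ and $a\in U_i'$.

\begin{Lemma}\label{l:minor}
There are $q,t_0>0$ and probabilities $\nu_{i,t}$ on $U_i'$ such that $P_t(z,\cdot)\ge qt\,\nu_{i,t}$ for all $i\in I$, $z\in U_i$ and $0<t\le t_0$.
\end{Lemma}

\begin{proof}
Let $T$ be the exit time from $B_{2r}(x_i)$. Up to time $T$, the process can reach $U_i'$ only by a jump at $T$. By the strong Markov property and the compensation formula,
\begin{align*}
P_t(z,A)&\ge\E^z\sum_{s\le t\wedge T}\one_{U_i'}(X_s)P_{t-s}(X_s,A)
=\E^z\int_0^{t\wedge T}\dd s\int_{U_i'}f(X_s,a-X_s)P_{t-s}(a,A)\,\dd a\\
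&\ge q_0\,\p^z(T>t)\int_0^t\dd s\int_{U_i'}P_s(a,A\cap U_i')\,\dd a .
\end{align*}
For small $t$ we have $\p^z(T>t)\ge1/2$ by \eqref{e:exit}. By right-continuity of the paths, the last double integral is then a measure in $A$ of mass at least $t\operatorname{vol}(U_i')/2$. Normalising it gives $\nu_{i,t}$.
\end{proof}

We regenerate in one ball only, say $U_1$. Put
\[
U_0=B_{r/2}(x_1),\qquad H_t=\int_0^t\one_{U_0}(X_s)\,\dd s .
\]
Since $\mu'(x_1)>0$, we have $H_\infty=\infty$ almost surely from every starting point. By \eqref{e:exit} we may decrease $t_0$ so that $P_s(u,U_1)\ge1/2$ for $u\in U_0$ and $s\le t_0$. Multiplying $\mu$ and dividing $v$ by the same constant does not affect the theorems, so we assume $q\mu(U_1)=1$.

Let $\Delta\le t_0$, and put $\nu=\nu_{1,\Delta}$ and $p=q\Delta\one_{U_1}$. Thus $\mu(p)=\Delta$. By Lemma~\ref{l:minor} there is a measurable $\varrho:E\times E\to[0,1]$, vanishing off $U_1\times U_1'$, with $\varrho(z,z')P_\Delta(z,\dd z')=p(z)\nu(\dd z')$. Adjoin independent uniform variables $\vartheta_1,\vartheta_2,\dotsc$ on $[0,1]$, and let $\sG_k=\sF_{k\Delta}\vee\sigma(\vartheta_1,\dotsc,\vartheta_k)$. Call $k\ge1$ a \emph{regeneration time} if $\vartheta_k<\varrho(Y_{k-1},Y_k)$. Then
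\begin{equation}\label{e:split}
\p^\pi\big(k\text{ is a regeneration time},\ Y_k\in A\mid\sG_{k-1}\big)=p(Y_{k-1})\,\nu(A).
\end{equation}
So at each regeneration time the chain starts afresh with law $\nu$, independently of that time and of the earlier steps. For the first regeneration time $\tau$, \eqref{e:split} gives
\begin{equation}\label{e:one}
\E^z\sum_{0\le k<\tau}p(Y_k)=\p^z(\tau<\infty)\le1 .
\end{equation}

\begin{Lemma}\label{l:cycle}
\begin{enumerate}
\item For all $z$, $\E^zH_{\tau\Delta}\le2/q$ and $\tau<\infty$ $\p^z$-almost surely. For every initial law $\pi$ and all $t,\varepsilon>0$, we have $\sup_{s\le t}\p^{\pi P_s}(\tau>\varepsilon n)\to0$.
\item $\sup_z\E^z\,\Delta\sum_{0\le k<\tau}\one_U(Y_k)\le C$.
\item $\E^\nu\,\Delta\sum_{0\le k<\tau}h(Y_k)=\mu(h)$ for every $\mu$-integrable $h$.
\item Under Assumption~\ref{a:DK}, $v_n(1-\E^\nu\e^{-\lambda\tau/n})\to\lambda^\delta$ for every $\lambda>0$.
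\end{enumerate}
\end{Lemma}

\begin{proof}
(i) For $s\le\Delta$ and all $z$, the Chapman--Kolmogorov equation gives $P_s(z,U_0)\le2P_\Delta(z,U_1)$. Since $\{k<\tau\}\in\sG_k$ and $Y_\tau\notin U_1$, \eqref{e:one} yields
\[
\E^zH_{\tau\Delta}=\E^z\sum_{k<\tau}\int_0^\Delta P_s(Y_k,U_0)\,\dd s\le2\Delta\,\E^z\sum_{k<\tau}\one_{U_1}(Y_{k+1})\le\frac2q .
\]
As $H_\infty=\infty$, $\tau$ is finite. For $s\le t$ and $M>0$, Markov's inequality gives
\[
\p^{\pi P_s}(\tau>\varepsilon n)\le\p^{\pi P_s}(H_{\varepsilon n\Delta}\le M)+\frac2{qM}\le\p^\pi(H_{\varepsilon n\Delta}\le M+t)+\frac2{qM}.
\]
Let $n\to\infty$ and then $M\to\infty$.

(ii) Put $M=8/(q^2t_0)$, and choose $t$ with $\p^{\nu_{i,t_0}}(H_t>M)\ge1/2$ for all $i$. Neither number depends on $\Delta$. For $z\in U$, Lemma~\ref{l:minor} at time $t_0$ and part (i) give
\[
\p^z(\tau\Delta\le t_0+t)\ge\p^z(H_{t_0+t}>M)-\p^z(H_{\tau\Delta}>M)\ge qt_0/2-qt_0/4=qt_0/4 .
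\]
Let $m_l=\sup_z\E^z\Delta\sum_{k<\tau\wedge l}\one_U(Y_k)$, which is finite. Apply the Markov property at the first visit to $U$ and again $\lceil(t_0+t)/\Delta\rceil$ steps later. This gives $m_l\le2t_0+t+(1-qt_0/4)m_l$, so $m_l$ is bounded uniformly in $l$ and $\Delta$.

(iii) Let $Q=P_\Delta-p\otimes\nu$, so that $Q^kh(z)=\E^z[h(Y_k);k<\tau]$. We must show that $\mu_0:=\Delta\sum_{k\ge0}\nu Q^k$ equals $\mu$. Invariance reads $\mu=\mu Q+\Delta\nu$, and iterating it gives $\mu\ge\mu_0$. Since also $\mu_0=\mu_0Q+\Delta\nu$, the measure $\mu_1=\mu-\mu_0$ satisfies $\mu_1Q=\mu_1$. By \eqref{e:one} and (i), $\sum_kQ^kp\equiv1$. Hence $\mu_1(p)=\Delta-\Delta=0$, and $\mu_1(E)=\sum_k\mu_1(Q^kp)=0$.

(iv) Let $z$ be a point at which Assumption~\ref{a:DK} holds for $g=q\one_{U_1}$. Put $\pi_n=\Delta^{-1}\int_0^\Delta P_s(z,\cdot)\,\dd s$ and $\rho=\e^{-\lambda/n}$. We compute the $\p^{\pi_n}$-expectation of the sum of $\rho^k$ over all regeneration times $k$, once by the renewal property and once by \eqref{e:split}:
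\[
\frac{\E^{\pi_n}\rho^\tau}{1-\E^\nu\rho^\tau}=\sum_{k\ge0}\rho^{k+1}\,\pi_nP_{k\Delta}\,p=\int_0^\infty\rho^{\lfloor t/\Delta\rfloor+1}P_tg(z)\,\dd t .
\]
The ratio of $\rho^{\lfloor t/\Delta\rfloor+1}$ to $\e^{-\lambda t/(n\Delta)}$ lies in $[\rho,1]$. So the right-hand side is asymptotic to $v(n\Delta/\lambda)$, hence to $\lambda^{-\delta}v_n$. By (i), $\E^{\pi_n}\rho^\tau\to1$.
\end{proof}

\subsection{A limit theorem for sums over cycles}\label{s:cycles}

Call a bounded measurable function $\xi:E\times E\to\R$ \emph{admissible} if it vanishes off $U\times E$ and does not depend on its second argument on $U_1\times U_1'$. We write $\xi_k=\xi(Y_{k-1},Y_k)$ and
\begin{gather*}
\langle\xi\rangle=\Delta^{-1}\int\mu(\dd z)\,\E^z\xi_1,\qquad[\xi]=\Delta^{-1}\sup_z\E^z|\xi_1|,\\
S=\sum_{k=1}^\tau\xi_k,\qquad\bar S=\sum_{k=1}^\tau|\xi_k|,\qquad D=\sum_{1\le k<l\le\tau}|\xi_k\xi_l| .
\end{gather*}
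Since $\{k\le\tau\}\in\sG_{k-1}$, Lemma~\ref{l:cycle}(iii) and (ii) give the first two of the relations
\begin{equation}\label{e:mom}
\E^\nu S=\langle\xi\rangle,\qquad\sup_z\E^z\bar S\le C[\xi],\qquad\E^\nu D\le C[\xi]\langle|\xi|\rangle .
\end{equation}
The third follows from these by conditioning $\sum_{k<l\le\tau}|\xi_l|$ on $\sG_k$. Moreover,
\begin{equation}\label{e:path}
\bar S^2\le\|\xi\|_\infty\bar S+2D,\qquad\text{and hence}\qquad\bar S\le\|\xi\|_\infty+\sqrt{2D}.
\end{equation}

Fix $t\ge0$. Let $\tau_0<\tau_1<\dotsb$ be the regeneration times after step $\lceil t/\Delta\rceil$, and let $J_n=\#\{j\ge1:\tau_j\le n\}$. For $j\ge1$, let $S_j,\bar S_j,D_j$ be the above sums taken over the steps in $(\tau_{j-1},\tau_j]$. By admissibility they do not involve $Y_{\tau_j}$. So the vectors $(S_j,\bar S_j,D_j,\tau_j-\tau_{j-1})$ are independent copies of $(S,\bar S,D,\tau)$ under $\p^\nu$, and they are independent of $\sF_t$. With $\bar S_0=\sum_{k=1}^{\tau_0}|\xi_k|$, we have
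\begin{equation}\label{e:decomp}
\Big|\sum_{k=1}^n\xi_k-\sum_{j=1}^{J_n}S_j\Big|\le\bar S_0+\bar S_{J_n+1},\qquad\E^\pi\bar S_0\le(t+C)[\xi].
\end{equation}
By Lemma~\ref{l:cycle}(i), $\tau_0/n\to0$ in probability.

We use the following theorem of \citet{Sk}; see \citet[Theorem~16.14]{Kal}. \emph{Let $\Xi^n$ be random walks in $\R^2$, let $\Xi$ be a L\'evy process, and let $m_n\to\infty$ be integers. If $\Xi^n_{m_n}\to\Xi_1$ in law, then $(\Xi^n_{\lfloor um_n\rfloor})_{u\ge0}\to\Xi$ in law in the Skorokhod space.}

\begin{Theorem}\label{t:aux}
Suppose that Assumption~\ref{a:DK} holds. Let $\xi$, depending on $n$, be admissible with
\[
\|\xi\|_\infty+[\xi]+v_n[\xi]\langle|\xi|\rangle\to0,\qquad v_n\langle\xi\rangle\to a,\qquad v_n\langle\xi^2\rangle\to\varsigma^2 .
\]
Then $J_n/v_n\to L_1$ in law, and
\[
\sum_{k=1}^n\xi_k\st aL_1+\varsigma W_{L_1},
\]
where $W$ is a Brownian motion independent of $K$ and $\sF$.
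\end{Theorem}

\begin{proof}
By \eqref{e:mom}, $v_n\E^\nu D\to0$. For real $\theta$, the identity $\e^{\ii\theta S}-1=\sum_{k\le\tau}(\e^{\ii\theta\xi_k}-1)\prod_{k<l\le\tau}\e^{\ii\theta\xi_l}$ shows that
\[
\Big|\e^{\ii\theta S}-1-\sum_{k=1}^\tau(\e^{\ii\theta\xi_k}-1)\Big|\le\theta^2D .
\]
Apply the first relation in \eqref{e:mom} to $\e^{\ii\theta\xi}-1$ and use $\|\xi\|_\infty\to0$. This gives
\[
v_n\E^\nu(\e^{\ii\theta S}-1)=v_n\langle\e^{\ii\theta\xi}-1\rangle+o(1)\to\ii\theta a-\theta^2\varsigma^2/2 .
\]
For $\lambda\ge0$ put $A=1-\e^{-\lambda\tau/n}\in[0,1]$. Then $v_n\E^\nu A\to\lambda^\delta$ by Lemma~\ref{l:cycle}(iv). By \eqref{e:path} and the Cauchy--Schwarz inequality,
\[
v_n\E^\nu\big|(\e^{\ii\theta S}-1)A\big|\le|\theta|\Big(\|\xi\|_\infty\,v_n\E^\nu A+\sqrt{2v_n\E^\nu D}\,\sqrt{v_n\E^\nu A}\Big)\to0 .
\]
Now $\e^{\ii\theta S-\lambda\tau/n}-1=(\e^{\ii\theta S}-1)-A-(\e^{\ii\theta S}-1)A$. With $m_n=\lfloor v_n\rfloor$, we conclude that
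\[
\big(\E^\nu\e^{\ii\theta S-\lambda\tau/n}\big)^{m_n}\to\exp\big(\ii\theta a-\theta^2\varsigma^2/2-\lambda^\delta\big).
\]
The limit is the Fourier--Laplace transform of $(a+\varsigma W_1,K_1)$.

Let $Z$ be a bounded $\sF_t$-measurable probability density, and work under $Z\cdot\p^\pi$. This does not change the law of the cycles, and terms which tend to zero in probability still do so. By Skorokhod's theorem,
\[
\Big(\sum_{j\le um_n}S_j,\ \frac{\tau_{\lfloor um_n\rfloor}}n\Big)_{u\ge0}\to(au+\varsigma W_u,\ K_u)_{u\ge0}\qquad\text{in law.}
\]
Pass to an almost surely convergent representation. The first coordinate converges locally uniformly, since its limit is continuous. The second converges at the continuity points of $K$. As $K$ is strictly increasing, $K_u<1<K_{u'}$ whenever $u<L_1<u'$. Hence $J_n/m_n\to L_1$ and $\sum_{j\le J_n}S_j\to aL_1+\varsigma W_{L_1}$.

In \eqref{e:decomp}, $\bar S_0\to0$ in probability because $[\xi]\to0$. On $\{J_n+1\le um_n\}$, \eqref{e:path} bounds $\bar S_{J_n+1}$ by $\|\xi\|_\infty+(2\sum_{j\le um_n}D_j)^{1/2}$. This tends to zero in probability for each $u$, because $m_n\E^\nu D\to0$. So $\sum_{k\le n}\xi_k$ has the stated limit in law under $Z\cdot\p^\pi$.

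Finally, as $t$ varies, such densities $Z$ span a dense subspace of $L^1(\bigvee_t\sF_t)$, and our sums are $\bigvee_t\sF_t$-measurable. The convergence is therefore stable.
\end{proof}

\subsection{Proof of Theorem~\ref{t:LLN}}\label{s:LLN}

Put $\bar\eta=\eta_1^d\eta_2^d$, so that $N_n=v_n\bar\eta$, and let
\[
\Phi^i(z,z')=g_1^{\eta,x_i}(z)\,g_2^{\eta,y_i}(z'-z),\qquad\Psi^i(z,z')=\Delta\,g_1^{\eta,x_i}(z).
\]
Then $\hat f_n(x_i,y_i)=\sum_{k\le n}\Phi^i_k/\sum_{k\le n}\Psi^i_k$ whenever the denominator is positive. Both functions are admissible once $\eta_1,\eta_2<r$; indeed $\Phi^i$ vanishes on $U_1\times U_1'$, as $|y_1'-y_i|>3r$. Apply Proposition~\ref{p:small} to $g_2$, to $g_2^2$ and to a smooth, compactly supported majorant of $|g_2|$. Since $f$ and $\mu'$ are continuous, we obtain
\begin{gather}
\|\xi\|_\infty\le C/\bar\eta,\qquad[\xi]\le C\eta_1^{-d},\qquad\langle|\xi|\rangle\le C\qquad\text{for }\xi\in\{\Phi^i,\Psi^i\},\label{e:size}\\
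\langle\Phi^i\rangle\to\mu'(x_i)f(x_i,y_i),\qquad\langle\Psi^i\rangle\to\mu'(x_i),\label{e:means}\\
\bar\eta\langle(\Phi^i)^2\rangle\to\mu'(x_i)^2\sigma_i^2,\qquad\bar\eta\langle(\Psi^i)^2\rangle\le C\Delta\eta_2^d\to0 .\label{e:squares}
\end{gather}

Take $t=0$ in Section~\ref{s:cycles}. We claim that
\begin{equation}\label{e:many}
\lim_{\varepsilon\to0}\limsup_{n}\p^\pi(J_n<m)=0,\qquad\text{where }m=\lceil\varepsilon v_n\rceil .
\end{equation}
Under Assumption~\ref{a:DK} this follows from Theorem~\ref{t:aux} with $\xi=0$. Suppose instead that $v$ is a deterministic equivalent. Lemma~\ref{l:cycle}(i) gives $\E^\pi H_{\tau_m\Delta}\le2(m+1)/q$, and $J_n<m$ implies $\tau_m>n$. So
\[
\p^\pi(J_n<m)\le\p^\pi(H_{n\Delta}\le Mm)+4/(qM).
\]
As $v_n/H_{n\Delta}$ is tight, \eqref{e:many} follows on letting $n\to\infty$, $\varepsilon\to0$ and $M\to\infty$ in this order.

Let $\xi\in\{\Phi^i,\Psi^i\}$. By \eqref{e:mom}, \eqref{e:path} and \eqref{e:size}, $\E^\nu\bar S^2\le C/\bar\eta=o(v_n)$. The inequality of \citet{HR} states that a centred random walk $\Xi$ satisfies $\p(\sup_{l\ge m}|\Xi_l|/l>\varepsilon')\le2\E\Xi_1^2/(m\varepsilon'^2)$. Together with Chebyshev's inequality and a union bound, it gives, for fixed $\varepsilon,\varepsilon'>0$,
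\[
\p^\pi\Big(\sup_{l\ge m}\Big|\frac1l\sum_{j\le l}S_j-\langle\xi\rangle\Big|>\varepsilon'\Big)+\p^\pi\Big(\sup_{l\ge m}\frac{\bar S_{l+1}}l>\varepsilon'\Big)\le\frac{4\E^\nu\bar S^2}{m\varepsilon'^2}\to0 .
\]
Also $\E^\pi\bar S_0\le C\eta_1^{-d}=o(v_n)$. By \eqref{e:decomp} and \eqref{e:many}, $J_n^{-1}\sum_{k\le n}\xi_k-\langle\xi\rangle\to0$ in probability. Taking the ratio and using \eqref{e:means} proves the theorem.\qed

\subsection{Proof of Theorem~\ref{t:CLT}}\label{s:CLT}

(i) Write $f_n^i=f_n(x_i,y_i)$, which tends to $f(x_i,y_i)$. For real numbers $\lambda_i,\lambda_i'$, we apply Theorem~\ref{t:aux} to
\[
\xi=\frac{\sqrt{N_n}}{v_n}\sum_{i\in I}\lambda_i(\Phi^i-f_n^i\Psi^i)+\frac1{v_n}\sum_{i\in I}\lambda_i'\Psi^i .
\]
By \eqref{e:size},
\[
\|\xi\|_\infty\le C/\sqrt{N_n},\qquad[\xi]\le C\eta_2^d/\sqrt{N_n},\qquad v_n\langle|\xi|\rangle\le C\sqrt{N_n}.
\]
So $v_n[\xi]\langle|\xi|\rangle\le C\eta_2^d$, and the first hypothesis holds. By the definition of $f_n$ and Proposition~\ref{p:small},
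\[
\langle\Phi^i-f_n^i\Psi^i\rangle=\int\mu(\dd z)\,g_1^{\eta,x_i}(z)\Big(\Delta^{-1}\E^zg_2^{\eta,y_i}(X_\Delta-z)-Fg_2^{\eta,y_i}(z)\Big)=O(\omega_n).
\]
Thus \eqref{c:2} and \eqref{e:means} give $v_n\langle\xi\rangle\to\sum_i\lambda_i'\mu'(x_i)$. The points $(x_i,y_i)$ are distinct, so the $\Phi^i$ have disjoint supports for large $n$. By \eqref{e:squares} and the triangle inequality for $\langle(\cdot)^2\rangle^{1/2}$,
\[
v_n\langle\xi^2\rangle=\bar\eta\,\Big\langle\Big(\sum_i\lambda_i\Phi^i+\sum_iO(1)\Psi^i\Big)^2\Big\rangle\to\sum_i\lambda_i^2\mu'(x_i)^2\sigma_i^2 .
\]
Theorem~\ref{t:aux} and the Cram\'er--Wold device now yield
\[
\Big(\frac{\sqrt{N_n}}{v_n}\sum_{k=1}^n(\Phi^i_k-f_n^i\Psi^i_k),\ \frac1{v_n}\sum_{k=1}^n\Psi^i_k\Big)_{i\in I}\st\Big(\mu'(x_i)\sigma_i\sqrt{L_1}\,V_i,\ \mu'(x_i)L_1\Big)_{i\in I}.
\]
The second components have positive limits. Where they are positive, the ratio of the two components is $\sqrt{N_n}(\hat f_n-f_n)(x_i,y_i)$. This proves (i).

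(ii) It remains to show that $\sqrt{N_n}(f_n-f)(x,y)\to\gamma(x,y)$ at $(x,y)=(x_i,y_i)$. With $u=x+\eta_1z$,
\begin{align*}
\mu(g_1^{\eta,x})\,(f_n-f)(x,y)={}&\int g_1(z)\mu'(u)\int g_2(w)\big(f(u,y+\eta_2w)-f(u,y)\big)\,\dd w\,\dd z\\
&+\int g_1(z)\mu'(u)\big(f(u,y)-f(x,y)\big)\,\dd z .
\end{align*}
By Taylor's formula and \eqref{e:order}, the inner integral in the first line is $O(\eta_2^{\alpha_2})$, uniformly for $|z|\le1$. If $\alpha_2$ is an integer, it equals
\[
\eta_2^{\alpha_2}\sum_{|m|=\alpha_2}\frac{\kappa_m(g_2)}{m!}\,\partial_y^mf(x,y)+o(\eta_2^{\alpha_2}).
\]
In the second line, expand $f(u,y)-f(x,y)$ to order $\lfloor\alpha_1\rfloor$ and $\mu'(u)$ to order $\lceil\alpha_1\rceil-1$. The first of these factors is $O(\eta_1)$. So their product is a polynomial in $\eta_1z$ without constant term, up to an error $O(\eta_1^{\alpha_1})$; the error is $o(\eta_1^{\alpha_1})$ if $\alpha_1$ is an integer. The monomials of degree below $\alpha_1$ integrate to zero by \eqref{e:order}. The second line is therefore $O(\eta_1^{\alpha_1})$, and for integer $\alpha_1$ it equals
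\[
\eta_1^{\alpha_1}\sum_{\substack{|m_1+m_2|=\alpha_1\\ m_2\ne0}}\frac{\kappa_{m_1+m_2}(g_1)}{m_1!\,m_2!}\,\partial^{m_1}\mu'(x)\,\partial_x^{m_2}f(x,y)+o(\eta_1^{\alpha_1}).
\]
Since $\mu(g_1^{\eta,x})\to\mu'(x)$ and $\sqrt{N_n}\,\eta_j^{\alpha_j}\to\zeta_j$ for $j=1,2$, the claim follows.\qed

\appendix
\section{On the uniformity in Assumption~\ref{a:smooth}}\label{s:app}

The following example, which is not used above, shows that Theorem~\ref{t:CLT}(ii) fails if $f$ is only $\cC^2$ and smooth in each variable separately. Let $d=1$ and $\alpha_1=\alpha_2=3$. Start from the Ornstein--Uhlenbeck process with drift $-x$, unit volatility and standard normal jump density $f_0$. Its stationary law $\mu$ has a Gaussian convolution factor, so $\mu'$ is smooth and positive.

Let $\Theta$ be smooth with compact support in $(\frac12,1)^2$, and put $\varphi_0=\partial_y(\partial_y-\partial_x)\Theta$. Choose the kernels and $\Theta$ so that
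\[
c_0:=\iint\varphi_0(z,w)g_1(z)g_2(w)\,\dd z\,\dd w=\iint\Theta(z,w)\big(g_1(z)g_2''(w)-g_1'(z)g_2'(w)\big)\,\dd z\,\dd w\ne0 .
\]
With $r_k=1/k!$, replace the jump density by
\[
f(x,y)=f_0(y)+\frac{\varphi(x,y)}{\mu'(x)},\qquad\varphi(x,y)=\sum_{k\ge k_0}r_k^{5/2}\,\varphi_0\Big(\frac x{r_k},\frac{y-1}{r_k}\Big),
\]
where $k_0$ is so large that $f_0/2\le f\le2f_0$. Then $f\in\cC^2$. A line parallel to an axis meets the support of at most one summand, so $f$ is infinitely differentiable in each variable separately.

Integration by parts gives $\iint\varphi(x,y)(h(x+y)-h(x))\,\dd x\,\dd y=0$ for bounded $h$. So $\mu$ annihilates this bounded perturbation of the generator, and it remains invariant by Duhamel's formula. The jump rate is bounded and the diffusion is non-degenerate, so every $P_t(z,\cdot)$ with $t>0$ is equivalent to $\mu$. The process is therefore positive Harris recurrent, with $v(t)=t$.

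Take $\eta_1=\eta_2=\eta=(n\Delta)^{-1/8}$, so that $N_n=\eta^{-6}$ and $\zeta_1=\zeta_2=1$. Let $n\Delta\to\infty$ so slowly that all conditions on $\Delta$ hold, and so that $\eta$ takes only values $r_k$. For $\eta=r_k$, the summands of $\varphi$ with smaller index lie outside the window of the kernels, and those with larger index contribute $o(\eta^{5/2})$. Hence
\[
(f_n-f)(0,1)=\frac{c_0+o(1)}{\mu'(0)}\,\eta^{5/2}+O(\eta^3).
\]
So $\sqrt{N_n}\,|f_n-f|(0,1)\to\infty$. The proof of Theorem~\ref{t:CLT}(i) uses only $f\in\cC^2$, and it shows that $\sqrt{N_n}(\hat f_n-f)(0,1)$ is not tight.

\end{document}
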